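# Retarded perturbations in the Friedmann universe without symmetry. Uniqueness for the linearized and the exact Einstein equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbations that vanish outside a cone issuing from one point of the initial singularity are studied for a fluid with $p=\kappa\varepsilon$, $0<\kappa\le1$. No symmetry is assumed. In the linear approximation the potential is proved to be determined, in the Lipschitz class, by the mass of its central source. For the exact Einstein equations it is proved that a smooth perturbation without a source, obeying scale-invariant bounds in comoving coordinates, is zero. Its amplitude is not assumed small. The background may be a Friedmann universe with any curvature and cosmological constant, or any solution with a smooth isotropic singularity.

## 1. Retarded solutions of the linearized equations

### 1.1. Equations of the model

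In units $G=c=1$, the flat Friedmann universe with $p=\kappa\varepsilon$ has

$$a=\eta^\beta,\qquad 8\pi\varepsilon_0=\frac{3\beta^2}{a^2\eta^2},\qquad \beta=\frac2{1+3\kappa}\in[\tfrac12,2).\tag1$$

Its scalar perturbations can be written as

$$ds^2=a^2\big[(1+2\phi)d\eta^2-(1-2\phi)dx^2\big],\qquad \phi=\frac{\Phi}{ar},\quad r=|x|.$$

Outside the sources, the linearized Einstein equations express the density and velocity through $\phi$ and require [1, 6]

$$\mathcal L\phi\equiv\ddot\phi+\frac{2\beta+2}{\eta}\dot\phi-\kappa\Delta\phi=0.\tag2$$

In the model of Ignatyev and Elmakhi [1] the centre carries a particle-like source of mass $\mu(\eta)=-\Phi(\eta,0)$, with

$$\mu=\mu_+\eta^\beta+\mu_-\eta^{-\beta-1}.\tag3$$

For $\kappa=1/3$, Ref. [2] states that the solution found earlier by Ignat'ev and Popov (see [4]) is the only spherically symmetric $C^1$ solution with zero data at the sound horizon $r=\sqrt\kappa\,\eta$. The argument there is carried out for polynomials in $r$ of degrees three and five. Ref. [3] treats arbitrary $\kappa$ within the class of self-similar solutions, and Ref. [5] gives an expansion near the horizon. All these results are linear and spherically symmetric.

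In this section we remove the symmetry and the assumptions on the form of the solution. In Section 2 we remove the linearization, which gives the main result, Theorem 3.

We call $\phi$ *retarded* if it satisfies (2) weakly for $x\ne0$, and $\Phi(\eta,x)$ is locally Lipschitz for $\eta>0$ and vanishes for $r\ge L\eta$ with some $L$. The sound horizon corresponds to $L=\sqrt\kappa$ and the particle horizon to $L=1$. Nothing is required as $\eta\to0$.

### 1.2. Solutions without a source

Equation (2) is the Euler–Poisson–Darboux equation. Its classical kernel (see [7], and [8] for its use in cosmology) is

$$\mathcal G=\frac{\Gamma(\beta+\frac32)}{\pi^{3/2}\Gamma(\beta)}\,\frac{(1-z^2)_+^{\beta-1}}{(\sqrt\kappa\,\eta)^3},\qquad z=\frac r{\sqrt\kappa\,\eta}.\tag4$$

The spatial Fourier transform of $\mathcal G$ is $G=\Gamma(\nu+1)(2/\omega)^\nu J_\nu(\omega)$, where $\nu=\beta+\frac12$ and $\omega=\sqrt\kappa|k|\eta$. Thus $|G|\le1$, and $G\to1$ as $\eta\to0$. At fixed $\eta$ the Bessel asymptotics give

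$$|\dot G|+(1+|k|)|G|\asymp(1+|k|)^{-\beta}.\tag5$$

**Lemma 1.** *Let a distribution $u$ satisfy $\mathcal Lu=0$ for $\eta>0$ and be supported in $r\le L\eta$. If $u\in H^{-1}$ and $\dot u\in H^{-2}$ at one moment, then $\hat u=P(k)G$ with a polynomial $P$.*

*Proof.* For each $k$, the functions $\hat u$ and $G$ solve the same ordinary differential equation. Their Wronskian

$$B(k)=\eta^{2\beta+2}(G\dot{\hat u}-\dot G\hat u)$$

does not depend on $\eta$. It is the transform of a distribution supported in $r\le(L+\sqrt\kappa)\eta$ for every $\eta>0$, hence at the origin. So $B$ is a polynomial. By (5) and the hypothesis, $|k|^{\beta-1}B$ is square integrable over $|k|>1$, which forces $B=0$.

Therefore $\hat u=P(k)G$, and $P$ is polynomially bounded by (5). As $\eta\to0$, $\hat u\to P$ as a tempered distribution, while the support of $u$ shrinks to the origin. Hence $P$ is a polynomial. ∎

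Let $u$ be the difference of two retarded potentials with the same function $\mu(\eta)$. Then $u$ is locally bounded, and its first derivatives are $O(1/r)$. The equation $\mathcal Lu=0$ extends across the axis, because a cutoff at radius $\rho$ has a Laplacian of $L^1$ norm $O(\rho)$. For almost all $\eta$ we have $u\in H^1$ and $\dot u\in L^2$.

Lemma 1 gives $\hat u=PG$, and (5) gives $(1+|k|)^{-\beta}P\in L^2$. Hence $P=0$ or $\deg P<\beta-\frac32<1$, so $u$ is a constant multiple of $\mathcal G$. Since $\beta<2$, the kernel (4) is not Lipschitz at $z=1$. Therefore $u=0$.

### 1.3. Solutions with a particle-like source

Suppose that $\mu$ is given by (3). Then $\mu/(ar)$ solves (2) for $x\neq0$. The function $\psi=\phi+\mu/(ar)$ is locally bounded with derivatives $O(1/r)$, so it solves (2) everywhere. Lemma 1 applies to $u=\Delta\psi$ and shows that $\hat u(\eta,0)$ is constant. By Gauss' theorem this quantity equals $-4\pi\mu/a$. Hence $\mu_-=0$.

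Conversely, the substitution $r\phi=F(z)$ reduces (2) to $(1-z^2)F''+2\beta zF'=0$. This gives the solution of Ref. [3]:

$$\Phi=-\mu_+\eta^\beta\,\frac{\int_z^1(1-\zeta^2)^\beta d\zeta}{\int_0^1(1-\zeta^2)^\beta d\zeta}\quad(z\le1),\qquad\Phi=0\quad(z\ge1).\tag6$$

It is $C^1$ across the horizon, and so it is a weak solution there. We have obtained the following statement.

**Theorem 1.** *Let $0<\kappa\le1$. For any function $\mu(\eta)$ there is at most one retarded potential with mass $\mu$. For the law (3) it exists if and only if $\mu_-=0$, and it is then given by (6). In particular, it is spherically symmetric and confined to the sound horizon.*

For $\kappa=1/3$ this contains the theorem of Ref. [2]. The Lipschitz class cannot be replaced by any Hölder class uniformly in $\kappa$. Indeed, for $\kappa<1/3$ the function $\Phi=ar\mathcal G$ has zero mass and Hölder exponent $\beta-1$, which tends to $1$ as $\kappa\to0$.

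## 2. Retarded solutions of the exact Einstein equations

### 2.1. Boundary conditions

We now allow a cosmological constant $\Lambda$, and keep $a$ and $\varepsilon_0$ from (1) as reference functions. An irrotational flow admits comoving orthogonal coordinates:

$$ds^2=a^2\big(N^2d\eta^2-\gamma_{ij}dx^idx^j\big).\tag7$$

Energy conservation makes $\varepsilon^{1/(1+\kappa)}a^3\sqrt{\det\gamma}$ independent of $\eta$. The Euler equation makes $aN\varepsilon^{\kappa/(1+\kappa)}$ independent of $x$. Relabelling $x$ and $\eta$, we normalize

$$N=(\det\gamma)^{\kappa/2},\qquad\varepsilon=\varepsilon_0(\det\gamma)^{-(1+\kappa)/2}.\tag8$$

By a *solution* we mean a matrix $\gamma$, of class $C^\infty$ for $\eta>0$, for which (7) and (8) satisfy the Einstein equations. These coordinates suit a retarded perturbation. Every flow line $x\ne0$ begins in the unperturbed region, so it inherits from the background its label, its time parameter and, by Kelvin's theorem, zero vorticity.

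Put

$$h=\gamma-\delta,\quad y=\frac r\eta,\quad Z_0=\eta\partial_\eta,\quad Z_i=\eta\partial_i,\quad|u|_m=\sum_{|I|\le m}|Z^Iu|,$$

where $\delta$ is the unit matrix and $Z^I$ is a product of $|I|$ of these operators. Their only nonzero commutators are $[Z_0,Z_i]=Z_i$. We shall use the *scale-invariant bounds*

$$\gamma\ge C^{-1}\delta,\qquad|h|_m\le C_m\quad(m=0,1,\dots).\tag9$$

The constants are arbitrary. The bounds allow any smooth self-similar profile $\gamma(x/\eta)$, and they do not require $\gamma$ to have a limit at the vertex $\eta=r=0$.

Fix $L>0$ and the cone $\mathcal C=\{0<\eta\le\eta_1,\ y\le2L\}$. The *background* is a solution $\bar\gamma=\delta+\bar h$ on $\mathcal C$ that satisfies (9) and

$$|\bar h|\le C\eta^\alpha\quad\text{for some }\alpha>0.\tag{10}$$

The *perturbed solution* $\gamma$ on $\mathcal C$ has the same $\kappa$ and $\Lambda$, and satisfies (9) and

$$\gamma=\bar\gamma\quad\text{for }L\le y\le2L.\tag{11}$$

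We shall show that $\gamma=\bar\gamma$. An inequality of Carleman type first gives $\gamma\to\delta$ at the vertex. Fourier analysis then shows that $\gamma-\bar\gamma$ vanishes there to infinite order, and an energy estimate completes the proof.

### 2.2. Field equations

The normalized extrinsic curvature of the slices $\eta=\mathrm{const}$ is

$$\Theta^i_j=N^{-1}\big(\beta\delta^i_j+\tfrac12\gamma^{il}Z_0\gamma_{lj}\big),\qquad\Theta=\Theta^i_i.$$

Let $\nabla$ and $R^i_j$ refer to $\gamma$. The constraint and evolution equations are

$$\begin{aligned}
&\eta^2R+\Theta^2-\Theta^i_j\Theta^j_i=6\beta^2\varepsilon/\varepsilon_0+2\Lambda\eta^{2\beta+2},\\
&\eta(\nabla_j\Theta^j_i-\nabla_i\Theta)=0,\\
&N^{-1}(Z_0-\beta-1)\Theta^i_j+\Theta\Theta^i_j+\eta^2\big(R^i_j-N^{-1}\nabla^i\nabla_jN\big)\\
&\qquad=\big[\tfrac32(1-\kappa)\beta^2\varepsilon/\varepsilon_0+\Lambda\eta^{2\beta+2}\big]\delta^i_j .
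\end{aligned}\tag{12}$$

Apart from the $\Lambda$ terms, they involve only $\gamma$ and its $Z$-derivatives. Introduce

$$s=h_{ii},\qquad f_{ij}=h_{ij}-\tfrac13s\delta_{ij},\qquad W_i=Z_jh_{ij}-Z_is.$$

Let $Q$ denote any smooth function of the $Z^Ih$, $|I|\le3$, that vanishes at zero together with its first differential. Then

$$\Theta^i_j=\beta\delta_{ij}+\tfrac12Z_0h_{ij}-\tfrac12\kappa\beta s\delta_{ij}+Q,$$

$$2\eta^2R^i_j=-Z_lZ_lh_{ij}+Z_iW_j+Z_jW_i+Z_iZ_js+Q.$$

Since $\frac32(1-\kappa)\beta=2\beta-1$, the two constraints become

$$Z_iW_i+2\beta(Z_0+2\beta-1)s=Q+2\Lambda\eta^{2\beta+2},\qquad(Z_0-1)W_i=-2\kappa\beta Z_is+Q.$$

Apply $Z_0-2$ to the first of them and use $(Z_0-2)Z_i=Z_i(Z_0-1)$. Together with the trace-free part (TF) of the evolution equation, this gives the exact system

$$\begin{aligned}
(Z_0-2)(Z_0+2\beta-1)s-\kappa Z_lZ_ls&=Q+2\Lambda\eta^{2\beta+2},\\
(Z_0-1)W_i&=-2\kappa\beta Z_is+Q,\\
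Z_0(Z_0+2\beta-1)f_{ij}-Z_lZ_lf_{ij}&=-\big[Z_iW_j+Z_jW_i+(1-\kappa)Z_iZ_js\big]^{TF}+Q.
\end{aligned}\tag{13}$$

Its linear part is triangular.

By Taylor's formula, $Q$ is a sum of products $Z^Ih\,Z^Jh$, $|I|,|J|\le3$, with smooth coefficients. After at most six further differentiations, one of these two factors still has order at most six. All the other factors are bounded by (9). Hence

$$|Q|_6\le C|h|_6.\tag{14}$$

This holds at any amplitude. It lets us treat the quasilinear terms as terms of lower order.

### 2.3. A weighted inequality near the front

Fix $b>0$ and $y_*>0$. Take $0<y_0<y_*$ with $b\notin[y_0,y_*)$, and put $d=y_*-y$. We call $u$ *admissible* if it is smooth for $0<\eta<\infty$, vanishes outside the shell $y_0\le y\le y_*$, and has all $Z^Iu$ bounded. By Taylor's formula $|u|_m=O(d^n)$ for all $m,n$, uniformly in $\eta$. The norms

$$\|u\|_m^2=\int_{y_0<y<y_*}d^{-2\lambda}|u|_m^2\,\frac{d\eta\,d^3x}{\eta^2(1+\eta^2)^2}$$

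are therefore finite for every $\lambda$.

**Lemma 2.** *Let $y_0$ be close enough to $y_*$. For each $m$, all sufficiently large $\lambda$ and all admissible $u$,*

$$\lambda^{1/2}\|u\|_{m+1}\le C\|(Z_0^2-b^2Z_lZ_l)u\|_m,\qquad\lambda\|u\|_m\le C\|Z_0u\|_m,\tag{15}$$

*where $C$ does not depend on $\lambda$ or $u$.*

The lemma includes the case $b=y_*$, in which the front is characteristic. The proof uses the standard commutator method for Carleman inequalities [10]. Related weights, singular at a boundary, occur in [11, 12].

*Proof.* It suffices to take $m=0$, since the commutators with $Z^I$ are absorbed by the left sides for large $\lambda$. By cutting off, we may assume that $u$ has compact support in $\{0<\eta<\infty,\ y<y_*\}$.

Let $\varrho$ be the whole weight in the norm. Since $Z_0d=y$, integration by parts gives

$$2\int\varrho\,uZ_0u=\int\varrho\,\big(2\lambda y/d+O(1)\big)u^2.$$

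This proves the second inequality.

For the first, introduce coordinates $\sigma,\chi$ in the shell by

$$(b\eta,r)=e^\sigma(\cosh\chi,\sinh\chi)\ \text{ if }y<b,\qquad(b\eta,r)=e^\sigma(-\sinh\chi,\cosh\chi)\ \text{ if }y>b.$$

Put $D=|b^2-y^2|$, and let a prime denote $d/d\chi$. In both cases $y'=D/b$. For $U=ru$ we find

$$\mathcal PU\equiv U_{\chi\chi}-U_{\sigma\sigma}+V\Delta_\Omega U=\mp b^{-2}Dr\,\eta^2(\ddot u-b^2\Delta u),\tag{16}$$

where $\Delta_\Omega$ is the Laplacian of the unit sphere and

$$V=b^2/y^2-1,\qquad V'=-(2b/y)|V|.$$

Let $\xi=y'/d$. If $b=y_*$, then $\xi=1+\tanh\chi$. Otherwise $y_*$ corresponds to a finite value $\chi_*$, and $\xi$ differs from $(\chi_*-\chi)^{-1}$ by a smooth function. In either case, for $y_0$ close to $y_*$,

$$\xi\ge1,\qquad0<\xi'\le C\xi^2,\qquad|\xi''|\le C\xi^3,\qquad|\xi'''|\le C\xi^2\xi'.\tag{17}$$

For $v=d^{-\lambda}U$ we have $d^{-\lambda}\mathcal PU=Sv+Av$, with

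$$S=\mathcal P+\lambda^2\xi^2,\qquad A=-\lambda(2\xi\partial_\chi+\xi').$$

Integrating by parts in the measure $d\sigma\,d\chi\,d\Omega$, we obtain

$$2\int Sv\,Av=\int\Big[4\lambda\xi'v_\chi^2+(4\lambda^3\xi^2\xi'-\lambda\xi''')v^2-2\lambda\xi V'|\nabla_\Omega v|^2\Big].$$

By (17), every term is nonnegative for large $\lambda$. With $J=\int d^{-2\lambda}|\mathcal PU|^2$, it follows that

$$\int\Big[(Sv)^2+(Av)^2+\lambda\xi|V||\nabla_\Omega v|^2\Big]\le CJ.\tag{18}$$

Since $2\xi v_\chi=-Av/\lambda-\xi'v$, we also have

$$\lambda\int\xi v_\chi^2\le C\lambda^{-1}J+C\lambda\int\xi^3v^2.\tag{19}$$

Next we use the identity

$$\int\xi(v_\sigma^2+\lambda^2\xi^2v^2)=\int\Big[\xi v\,Sv+\xi v_\chi^2+\xi V|\nabla_\Omega v|^2-\tfrac12\xi''v^2\Big].$$

Multiply it by $\lambda$. By (17)–(19), the right side is then at most $CJ+C\lambda^2\int\xi^3v^2$, and the last term is absorbed by the left side. Combining this with (18), (19) and $d^{-\lambda}U_\chi=v_\chi-\lambda\xi v$, we get

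$$\lambda\int d^{-2\lambda}\big(U^2+U_\sigma^2+U_\chi^2+|V||\nabla_\Omega U|^2\big)\le CJ.\tag{20}$$

It remains to return to $(\eta,x)$. We have $\partial_\sigma=\eta\partial_\eta+r\partial_r$ and $\pm\partial_\chi=(r/b)\partial_\eta+b\eta\partial_r$. Hence the bracket in (20) is at least $C^{-1}D^2\eta^2|u|_1^2$, and $d\eta\,dr=b^{-1}\eta^2D\,d\sigma\,d\chi$. Together with (16), this gives

$$\lambda\int d^{-2\lambda}D\,|u|_1^2\,\frac{d\eta\,d^3x}{\eta^2}\le C\int d^{-2\lambda}D\,\big|\eta^2(\ddot u-b^2\Delta u)\big|^2\,\frac{d\eta\,d^3x}{\eta^2}.$$

Either $D\asymp1$ or $D\asymp d$. In the second case $D$ is removed by shifting $\lambda$ by $\frac12$. Finally, apply the inequality to $u/(1+\eta^2)$, and note that $\eta^2(\partial_\eta^2-b^2\Delta)=Z_0^2-Z_0-b^2Z_lZ_l$. The resulting terms of order at most one are absorbed by the left side. ∎

### 2.4. Solutions defined for all times

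Let $\Lambda=0$ and $0\le y_-<L$. Consider a solution on $\{0<\eta<\infty,\ y_-<y<2L\}$ that satisfies (9) whenever $y$ is restricted to a compact interval, and has $h=0$ for $y\ge L$.

Suppose that $h\not\equiv0$, and let $y_*$ be the supremum of $y$ over the points where $h\ne0$. Choose $y_-<y_0<y_1<y_*$ so that Lemma 2 holds for both $b=\sqrt\kappa$ and $b=1$. Let $\zeta(y)$ be a smooth function equal to $0$ for $y\le y_0$ and to $1$ for $y\ge y_1$.

The functions $\zeta s$, $\zeta W$, $\zeta f$ are admissible. They satisfy (13) with $Q$ replaced by $\zeta Q$, up to terms supported in $y_0\le y\le y_1$ whose $Z$-derivatives are bounded. Put

$$\mathcal R=\|\zeta h\|_6+(y_*-y_1)^{-\lambda}.$$

By (14), the norm $\|\cdot\|_6$ of all these remainders is at most $C\mathcal R$. Apply (15) to the three equations (13) in turn, absorbing the lower-order linear terms:

$$\begin{aligned}
\|\zeta s\|_7&\le C\lambda^{-1/2}\mathcal R,\\
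\|\zeta W\|_6&\le C\lambda^{-1}\big(\|\zeta s\|_7+\mathcal R\big),\\
\|\zeta f\|_6&\le C\lambda^{-1/2}\big(\|\zeta W\|_6+\|\zeta s\|_7+\mathcal R\big).
\end{aligned}$$

Thus $\|\zeta h\|_6\le C\lambda^{-1/2}\mathcal R$, and for large $\lambda$ we get $\|\zeta h\|_6\le(y_*-y_1)^{-\lambda}$. For any $y_2\in(y_1,y_*)$ this implies

$$\int_{y>y_2}|h|^2\frac{d\eta\,d^3x}{\eta^2(1+\eta^2)^2}\le\Big(\frac{y_*-y_2}{y_*-y_1}\Big)^{2\lambda}\longrightarrow0\qquad(\lambda\to\infty).$$

So $h=0$ for $y>y_2$, contrary to the choice of $y_*$. This establishes the following statement.

**Theorem 2.** *Let $\Lambda=0$. A solution on $\{0<\eta<\infty,\ y_-<y<2L\}$ that satisfies (9) on compact intervals of $y$, and equals $\delta$ for $y\ge L$, equals $\delta$ everywhere in this region.*

### 2.5. Behaviour at the vertex

We return to the solutions $\gamma$, $\bar\gamma$ of Section 2.1. Put $H=\gamma-\bar\gamma$, extended by zero outside the cone, and

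$$M(\eta)=\sup\{|H(\tau,x)|:\ 0<\tau\le\eta,\ x\in\mathbb R^3\}.$$

**Convergence to zero.** We use the rescaling argument familiar from blow-up problems [13]. For any sequence $\tau_n\to0$, the matrices $\gamma(\tau_n\eta,\tau_nx)$ solve (12) with $\Lambda$ replaced by $\tau_n^{2\beta+2}\Lambda$. They obey (9) with the same constants.

By the Arzelà–Ascoli theorem, a subsequence converges with all derivatives on compact subsets of $\{0<\eta<\infty,\ y<2L\}$. By (10) and (11), the limit equals $\delta$ for $y\ge L$. By Theorem 2 with $y_-=0$, and by continuity on the axis, it equals $\delta$ everywhere. The sequence was arbitrary, so

$$M(\eta)\to0\quad\text{as }\eta\to0.\tag{21}$$

**Vanishing to infinite order.** Fix $\theta\in(\frac34,1)$. Rescale each slab $[\tau/2,\tau]$ to unit size, and interpolate between the supremum norm and the bounds (9). For all times $\tau\le\eta$ this gives

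$$|H|_3\le CM^\theta,\qquad|\bar h|_3\le C\eta^{\alpha/2},\tag{22}$$

where $M=M(\eta)$ and the constants do not depend on $\eta$.

Subtract the systems (13) for $\gamma$ and $\bar\gamma$. The $\Lambda$ terms cancel. The quantities $s,W,f$, now formed from $H$, satisfy (13) with remainders $Q(h)-Q(\bar h)$. These are supported in $r\le L\tau$ and bounded by

$$q=C\big(\eta^{\alpha/2}+M^\theta\big)M^\theta.$$

Their spatial Fourier transforms are therefore bounded by $Cq\tau^3$. In the same way, the transforms of all $Z^IH$ are $O(\tau^3)$.

We need two elementary estimates. In both, $|F|\le q\tau^3(1+|k|\tau)^j$ with $j\ge0$, and $n\le2$.

First, let $(Z_0-n)u=F$ and $u=O(\tau^3)$. Integration from zero gives

$$|u(\tau)|\le\tau^2\int_0^\tau|F(\tau')|\,\tau'^{-3}d\tau'\le q\tau^3(1+|k|\tau)^j.\tag{23}$$

Second, let

$$(Z_0-n)(Z_0+2\beta-1)u+\omega^2u=F,\qquad\omega=b|k|\tau,$$

with $u$ and $Z_0u$ of order $O(\tau^3)$. For $v=(Z_0+2\beta-1)u$ we have

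$$Z_0v=nv-\omega^2u+F,\qquad Z_0(\omega u)=\omega v+(2-2\beta)\omega u.$$

Hence $X=(|v|^2+\omega^2|u|^2)^{1/2}$ satisfies $Z_0X\le2X+|F|$, and obeys the bound (23). Applying the first estimate to $(Z_0+2\beta-1)u=v$, we see that $u$ obeys it too.

Using these estimates successively for $\hat s$, $\hat W$ and $\hat f$, we obtain

$$|\hat H|\le Cq\,\tau^3(1+|k|\tau)^2.$$

On the other hand, (9) gives $|\hat H|\le C_l\tau^3(1+|k|\tau)^{-l}$ for every $l$. Take the geometric mean of the two bounds with weights $\theta$ and $1-\theta$, where $l(1-\theta)>3+2\theta$. Inverting the transform, we get $M\le Cq^\theta$, that is,

$$M\le C\eta^{\alpha\theta/2}M^{\theta^2}+CM^{2\theta^2}.$$

Since $2\theta^2>1$, (21) allows us to absorb the last term for small $\eta$. Hence $M^{1-\theta^2}\le C\eta^{\alpha\theta/2}$. As $\theta$ may be arbitrarily close to $1$, we conclude with the help of (22) that

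$$\sup_x|H|_1=O(\eta^l)\quad\text{for every }l.\tag{24}$$

### 2.6. Energy of the difference

Indices are now moved with $\gamma$. Put

$$t=\gamma^{ij}H_{ij},\qquad w_i=\nabla^jH_{ij}-\nabla_it,$$

and write $\approx$ for equality up to $O(\eta^{-2}|H|_1)$. Equations (12) are quasilinear, and their principal coefficients depend on $\gamma$ alone. Divide them by $\eta^2$, subtract the equations for $\bar\gamma$, and use (9). This gives

$$\nabla^iw_i\approx0,\qquad\dot w_i\approx0,\tag{25}$$

$$N^{-2}\ddot H_{ij}-\nabla^l\nabla_lH_{ij}+\nabla_iw_j+\nabla_jw_i+(1-\kappa)\nabla_i\nabla_jt\approx0.\tag{26}$$

The trace of (26), combined with (25), is

$$N^{-2}\ddot t-\kappa\nabla^l\nabla_lt\approx0.\tag{27}$$

Treating $w$ as a separate variable is the usual device in hyperbolic reductions of the $3+1$ equations [9, 14]. Define

$$E_1=\int\Big[N^{-2}|\dot H|^2+|\nabla H|^2-4w^i\nabla_it-(1-\kappa)|\nabla t|^2\Big]dV_\gamma,$$

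$$E_2=\int\Big[|w|^2+N^{-2}\dot t^{\,2}+\kappa|\nabla t|^2\Big]dV_\gamma,\qquad E=E_1+\frac3\kappa E_2+\eta^{-2}\int|H|^2dV_\gamma.$$

Since $4|w||\nabla t|\le2|w|^2+2|\nabla t|^2$, we have $E\asymp\eta^{-2}\int|H|_1^2\,d^3x$.

Multiply (26) by $2\dot H^{ij}$ and integrate by parts. There are no boundary terms, because $H$ has compact support on each slice. By (25), $\nabla^j\dot H_{ij}\approx\nabla_i\dot t$. Hence, up to $O(E/\eta)$,

$$\frac d{d\eta}\int\big(N^{-2}|\dot H|^2+|\nabla H|^2\big)dV_\gamma=\int\big(4w^i+2(1-\kappa)\nabla^it\big)\nabla_i\dot t\;dV_\gamma.$$

Together with $\dot w\approx0$, this says that $\dot E_1=O(E/\eta)$. Equations (25) and (27) give $\dot E_2=O(E/\eta)$, and the last term of $E$ satisfies the same estimate directly.

So $\dot E\le CE/\eta$ on $(0,\eta_1]$, and $\eta^{-C}E$ is nonincreasing. By (24) it tends to zero as $\eta\to0$. Thus $E\equiv0$, and we arrive at the main result.

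**Theorem 3.** *Let $0<\kappa\le1$, $\Lambda\in\mathbb R$ and $L>0$. Let $\gamma$ and $\bar\gamma$ be smooth solutions of the exact Einstein equations in the form (7), (8) on the cone $\mathcal C$. Suppose that both satisfy the scale-invariant bounds (9), with arbitrary constants, and that $\bar\gamma$ satisfies (10). If $\gamma=\bar\gamma$ for $L\eta\le r\le2L\eta$, then $\gamma=\bar\gamma$ throughout $\mathcal C$.*

### 2.7. Particular cases

**Friedmann backgrounds.** The flat model (1) is $\bar\gamma=\delta$. For spatial curvature $K$ and any $\Lambda$ we have $\bar\gamma=(\tau/\eta)^{2\beta}\gamma_K(x)$. Here $\gamma_K$ is the metric of constant curvature, in coordinates with $\det\gamma_K=1$ and $\gamma_K(0)=\delta$. The Friedmann equation becomes

$$\eta^{2\beta-2}d\eta=\tau^{2\beta-2}\Big(1-\frac{K\tau^2}{\beta^2}+\frac{\Lambda\tau^{2\beta+2}}{3\beta^2}\Big)^{-1/2}d\tau.$$

It has a solution with $\tau/\eta=1+O(\eta^2)$, all of whose $Z_0$-derivatives are bounded. So (9) and (10) hold for small $\eta_1$. Within the class (9), therefore, no Friedmann universe admits a smooth source-free perturbation confined to the sound horizon, or even to the particle horizon, of one point of the singularity.

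**Isotropic singularities.** Conditions (9) and (10) also hold whenever $\bar\gamma$ extends smoothly to $\eta=0$, with the normalization $\bar\gamma(0,0)=\delta$. Anguige and Tod [9] proved that a solution with a regular isotropic singularity is determined by its initial three-metric. Their uniqueness theorem requires both solutions to be regular up to $\eta=0$. In Theorem 3 the solution $\gamma$ is not assumed even continuous at the vertex; its regularity there is a conclusion.

**Self-similar solutions.** Let $\Lambda=0$, and suppose that $\gamma(c\eta,cx)=\gamma(\eta,x)$ for some $c>1$ in a region $y>y_-$. Then (9) holds automatically on compact intervals of $y$. By Theorem 2, such a solution is the flat Friedmann one if it joins the flat Friedmann exterior smoothly. Nothing is assumed for $y\le y_-$, where there may be a black hole or a singular source.

For smooth junctions this extends the negative result of Carr and Hawking [15], on self-similar black holes in an exact Friedmann universe, to nonspherical and discretely self-similar solutions. Smoothness is essential here, since spherical self-similar continuations with a weak discontinuity at the sonic point do exist [16].

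## 3. Conclusion

The potential (6) was known from Refs. [2–4]. Theorem 1 shows that it is unique for every $0<\kappa\le1$, with no assumption of symmetry, self-similarity or polynomial form.

In the linear theory, uniqueness amounts to the absence of retarded perturbations without a source. Theorem 3 establishes this absence for the exact Einstein equations, at arbitrary amplitude and without symmetry. It also covers curved and inhomogeneous backgrounds and cones of any aperture.

Theorem 3 has two restrictions that Theorem 1 does not. It assumes smoothness across the front, so it says nothing about shocks or weak discontinuities. It also assumes the bounds (9) in comoving coordinates, including on the axis. Two problems therefore remain open: to decide whether these restrictions can be removed, and to construct an exact counterpart of the solution (6) with a nonzero central mass.
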